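\documentclass[a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Cc}{\mathrm{C}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[$\Cc$-maximal regularity via step functions]{Continuous maximal regularity via step functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kruse and Schwenninger which characterizes $\Cc$-maximal regularity of semigroups on locally convex spaces by bounded semivariation. Both directions are read off from one formula for the response to a step function, and no Riemann--Stieltjes integral is needed. The proof also removes the commutation and Schwartz space assumptions from the theorem and from its counterpart for admissible operators, which answers a question of those authors.
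\end{abstract}
\maketitle

\section{Introduction}

An evolution equation has maximal regularity if each of its terms is as regular as the inhomogeneity. This note concerns continuous inhomogeneities. Suppose first that $X$ and $U$ are Banach spaces, that $A$ generates a $C_{0}$-semigroup $(T(t))_{t\geq 0}$ on $X$ and that $B\colon U\to X$ is bounded. The problem
\begin{equation}\label{eq:ACP}
u'(t)=Au(t)+Bf(t),\quad t\in[0,r],\quad u(0)=0,
\end{equation}
has the mild solution $T\ast Bf$, and \emph{$\Cc$-maximal regularity} means that $A(T\ast Bf)$ is defined and continuous whenever $f$ is continuous. For $B=\id$, Travis \cite[Proposition 3.1, p.~428]{travis} proved that this happens exactly when the semigroup is of bounded semivariation on $[0,r]$. The link with admissible control operators is explained in \cite{jsw}.

Kruse and Schwenninger \cite[Theorem 4.11]{ks} extended the result to locally equicontinuous semigroups on sequentially complete locally convex spaces and to general $B$. They follow Travis' route. To pass from bounded semivariation to maximal regularity, they construct an operator-valued Riemann--Stieltjes integral, study it on shrinking intervals, identify it with $A(T\ast Bf)$, and prove right- and left-continuity separately. For left-continuity they assume that $B$ commutes with the semigroup or that $X$ is a generalised Schwartz space, and they ask whether this is necessary \cite[Problem 4.5]{ks}. The converse rests on Travis' calculation with piecewise linear inputs.

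For Banach spaces, Preu{\ss}ler and Schwenninger \cite[Appendix]{ps} recently removed the commutation assumption, again by adapting Travis' lemmas on the Riemann--Stieltjes integral. They take the converse from Arora and Schwenninger \cite[Proposition 2.1]{as}, where Travis' calculation is carried out in full.

Our proof starts from the fact that, for a step function $g$, the function $A(T\ast Bg)$ is a finite sum of delayed orbits. It is therefore continuous, although $g$ is not, and its values are the sums which define the semivariation. Taking uniform limits of step functions gives one direction of the theorem. Averaging the translates of one step function gives the other. In both cases the closedness of $A$ finishes the argument. Thus the Riemann--Stieltjes theory, the two one-sided continuity proofs and the piecewise linear calculation all disappear, and the additional assumptions go with them.

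The tools are familiar. Travis \cite[Lemma 3.1, p.~427]{travis} and Kruse and Schwenninger \cite[Proposition 4.3]{ks} combine step functions with the closedness of $A$ at each fixed time, whereas we approximate at all times at once. Deducing continuity of trajectories from an estimate and a dense class of inputs is a standard device of systems theory on Banach spaces. For uniform limits of step functions as inputs see \cite{staffans} and \cite[Proposition 4.2]{agps}, and for a related argument which translates the input see \cite[Chap.~III, 3.3 Corollary, p.~187]{en}. Our averages are the classical Steklov means and are essentially Travis' test functions. It is their description as averages that makes his calculation unnecessary.

Section \ref{sect:notions} fixes the setting and lists the facts we quote. Section \ref{sect:ACP} contains the formula for step functions. The main result, Theorem \ref{thm:main}, is proved in Section \ref{sect:semivar} and applied to admissible operators in Section \ref{sect:adm}.

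\section{Notions and preliminaries}
\label{sect:notions}

Throughout, $r>0$ is fixed, $X$ and $U$ are real or complex Hausdorff locally convex spaces with fundamental systems of seminorms $\Gamma_{X}$ and $\Gamma_{U}$, and $X$ is sequentially complete. No completeness is required of $U$. Until Section \ref{sect:adm}, $B$ belongs to the space $\mathcal{L}(U;X)$ of continuous linear maps from $U$ to $X$.

For a function $f$ on $[0,r]$ and a seminorm $p$ on its target we write $\|f\|_{p}\coloneqq\sup_{s\in[0,r]}p(f(s))$. These seminorms define uniform convergence and the topologies of $\Cc([0,r];U)$ and $\Cc([0,r];X)$. The latter space is sequentially complete. A function is \emph{piecewise continuous} if it is continuous except for finitely many jumps. Piecewise continuous functions $u\colon[a,b]\to X$ are Riemann integrable (apply \cite[Proposition 1.1, p.~232]{komatsu} on each piece). As a limit of Riemann sums, the integral commutes with continuous linear maps and satisfies $q(\int_{a}^{b}u(s)\dd s)\leq(b-a)\sup_{s}q(u(s))$ for $q\in\Gamma_{X}$.

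We fix a \emph{strongly continuous locally equicontinuous semigroup} $(T(t))_{t\geq0}$ on $X$. So the $T(t)$ are linear, $T(0)=\id$, $T(t+s)=T(t)T(s)$, every orbit $t\mapsto T(t)x$ is continuous, and $\{T(t)\mid 0\leq t\leq b\}$ is equicontinuous for every $b>0$. Its \emph{generator} is $Ax\coloneqq\lim_{t\to0+}(T(t)x-x)/t$, defined on the set $D(A)$ where the limit exists. We need only two basic properties of it.
\begin{enumerate}
\item[(G1)] If $x\in X$ and $0\leq a\leq b$, then $\int_{a}^{b}T(s)x\dd s$ lies in $D(A)$ and is mapped by $A$ to $T(b)x-T(a)x$ (see \cite[Corollary, p.~261]{komura}).
\item[(G2)] The graph of $A$ is closed in $X\times X$ (see \cite[Proposition 1.4, p.~262]{komura}).
\end{enumerate}

\begin{defn}[{\cite[p.~589]{hoenig}}]
For $q\in\Gamma_{X}$ and $p\in\Gamma_{U}$ let
\[
SV_{q,p}\coloneqq\sup q\Bigl(\sum_{i=1}^{n}\bigl(T(d_{i})-T(d_{i-1})\bigr)Bx_{i}\Bigr),
\]
where the supremum runs over all partitions $0=d_{0}<\dots<d_{n}=r$ and all $x_{i}\in U$ with $p(x_{i})\leq1$. The family $(T(t)B)_{t\in[0,r]}$ is of \emph{bounded semivariation} if each $q\in\Gamma_{X}$ admits a $p\in\Gamma_{U}$ with $SV_{q,p}<\infty$.
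\end{defn}

If $SV_{q,p}<\infty$, then for all $r\geq t_{0}\geq\dots\geq t_{n}=0$ and all $x_{i}\in U$ we have
\begin{equation}\label{eq:SV}
q\Bigl(\sum_{i=1}^{n}\bigl(T(t_{i-1})-T(t_{i})\bigr)Bx_{i}\Bigr)\leq SV_{q,p}\max_{i}p(x_{i}).
\end{equation}
To see this, discard the terms with $t_{i-1}=t_{i}$, assign the vector $0$ to $[t_{0},r]$ if $t_{0}<r$, and divide all $x_{i}$ by an arbitrary number larger than $\max_{i}p(x_{i})$.

\section{Mild solutions and $\Cc$-maximal regularity}
\label{sect:ACP}

For piecewise continuous $f\colon[0,r]\to U$ the \emph{mild solution} of \eqref{eq:ACP} is
\[
(T\ast Bf)(t)\coloneqq\int_{0}^{t}T(t-s)Bf(s)\dd s,\quad t\in[0,r].
\]
The integrand is piecewise continuous, since equicontinuity and strong continuity make $(t,x)\mapsto T(t)x$ continuous on $[0,r]\times X$. Equicontinuity also provides, for each $q\in\Gamma_{X}$, some $p\in\Gamma_{U}$ and $K\geq0$, independent of $f$, with
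\begin{equation}\label{eq:conv}
\|T\ast Bf\|_{q}\leq K\|f\|_{p}.
\end{equation}

\begin{defn}[\cite{ks}]
(a) The semigroup satisfies \emph{$\Cc$-maximal regularity} for $(B,r)$ if, for every $f\in\Cc([0,r];U)$, the function $T\ast Bf$ takes values in $D(A)$ and $A(T\ast Bf)$ is continuous on $[0,r]$.

(b) Define $\Psi_{r}^{B}\colon\Cc([0,r];U)\to X$ by $\Psi_{r}^{B}f\coloneqq(T\ast Bf)(r)$ and suppose that its range lies in $D(A)$. Then $X$ is a \emph{$3\Cc_{U,A,r}^{B}$-space} if $A\Psi_{r}^{B}\colon\Cc([0,r];U)\to X$ is continuous.
\end{defn}

A partition $0=d_{0}<\dots<d_{n}=r$ and vectors $x_{1},\dots,x_{n}\in U$ determine the \emph{step function} which equals $x_{i}$ on $[d_{i-1},d_{i})$ and $x_{n}$ at $r$. The step functions form a linear space.

\begin{prop}\label{prop:step}
Let $g$ be the step function determined by $(d_{i})$ and $(x_{i})$. For $t\in[0,r]$ put $t_{i}\coloneqq\max\{t-d_{i},0\}$. Then $(T\ast Bg)(t)\in D(A)$ and
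\begin{equation}\label{eq:step}
A(T\ast Bg)(t)=\sum_{i=1}^{n}\bigl(T(t_{i-1})-T(t_{i})\bigr)Bx_{i}.
\end{equation}
Both $T\ast Bg$ and $A(T\ast Bg)$ are continuous on $[0,r]$.
\end{prop}
\begin{proof}
Replacing $s$ by $t-s$ in the convolution gives
\[
(T\ast Bg)(t)=\sum_{i=1}^{n}\int_{t_{i}}^{t_{i-1}}T(s)Bx_{i}\dd s,
\]
and (G1) yields \eqref{eq:step}. Both sums are continuous in $t$ because the $t_{i}$ and the orbits are.
\end{proof}

\section{The characterization by bounded semivariation}
\label{sect:semivar}

We keep the labels of the assertions in \cite[Theorem 4.11]{ks}.

\begin{thm}\label{thm:main}
Let $X$ and $U$ be Hausdorff locally convex spaces with $X$ sequentially complete, let $A$ generate a strongly continuous locally equicontinuous semigroup $(T(t))_{t\geq0}$ on $X$, and let $B\in\mathcal{L}(U;X)$ and $r>0$. The assertions
\begin{enumerate}
\item[(a)] $(T(t))_{t\geq0}$ satisfies $\Cc$-maximal regularity for $(B,r)$,
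\item[(b)] for every $f\in\Cc([0,r];U)$, the function $T\ast Bf$ takes values in $D(A)$ and $A(T\ast Bf)$ is right-continuous,
\item[(c)] $(T\ast Bf)(r)\in D(A)$ for every $f\in\Cc([0,r];U)$,
\item[(d)] $(T(t)B)_{t\in[0,r]}$ is of bounded semivariation,
\end{enumerate}
are related by $(d)\Rightarrow(a)\Rightarrow(b)\Rightarrow(c)$. Moreover, $(d)$ holds if and only if $(c)$ holds and $X$ is a $3\Cc_{U,A,r}^{B}$-space.
\end{thm}
\begin{proof}
The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) hold by definition.

\smallskip
\emph{Uniform limits.} Assume (d). For each $q\in\Gamma_{X}$ choose $p\in\Gamma_{U}$ with $SV_{q,p}<\infty$. By \eqref{eq:SV} and \eqref{eq:step}, every step function $g$ satisfies
\begin{equation}\label{eq:est}
\|A(T\ast Bg)\|_{q}\leq SV_{q,p}\|g\|_{p}.
\end{equation}
Let $f\in\Cc([0,r];U)$ and let $g_{n}$ be the step function with $d_{i}=ir/n$ and $x_{i}=f(d_{i-1})$. Then $g_{n}\to f$ uniformly, as $f$ is uniformly continuous. The functions $A(T\ast Bg_{n})$ belong to $\Cc([0,r];X)$ by Proposition \ref{prop:step}, and they form a Cauchy sequence there by \eqref{eq:est} applied to $g_{n}-g_{m}$. Let $v\in\Cc([0,r];X)$ be their limit. Since $T\ast Bg_{n}\to T\ast Bf$ by \eqref{eq:conv}, property (G2) gives
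\[
(T\ast Bf)(t)\in D(A)\quad\text{and}\quad A(T\ast Bf)(t)=v(t),\quad t\in[0,r].
\]
This proves (a). In the limit, \eqref{eq:est} holds for $f$ as well, so $A\Psi_{r}^{B}$ is continuous.

\smallskip
\emph{Averages.} Assume (c) and that $A\Psi_{r}^{B}$ is continuous. Given $q\in\Gamma_{X}$, choose $p\in\Gamma_{U}$ and $C\geq0$ such that $q(A\Psi_{r}^{B}f)\leq C\|f\|_{p}$ for all $f\in\Cc([0,r];U)$. Let $g$ be a step function with $\|g\|_{p}\leq1$, extended by $0$ to $(-\infty,0)$, and put $u\coloneqq T\ast Bg$. For $0<h<r$ define
\[
f_{h}(s)\coloneqq\frac{1}{h}\int_{0}^{h}g(s-w)\dd w=\frac{1}{h}\int_{s-h}^{s}g(w)\dd w,\quad s\in[0,r],
\]
where we integrate in the finite-dimensional span of the values of $g$. Then $f_{h}$ is continuous and $\|f_{h}\|_{p}\leq1$. Averaging the input averages the solution:
\[
\Psi_{r}^{B}f_{h}
=\frac{1}{h}\int_{0}^{h}\int_{w}^{r}T(r-s)Bg(s-w)\dd s\dd w
=\frac{1}{h}\int_{0}^{h}u(r-w)\dd w.
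\]
Here we use only the scalar Fubini theorem, since continuous linear functionals separate the points of $X$ and turn the integrand into a bounded Borel function. By Proposition \ref{prop:step}, $(u,Au)$ is a continuous curve in the graph of $A$. Its Riemann sums lie in the graph, and by (G2) so do its integrals. Hence
\[
A\Psi_{r}^{B}f_{h}=\frac{1}{h}\int_{0}^{h}Au(r-w)\dd w\longrightarrow Au(r)\quad\text{as }h\to0+,
\]
and therefore $q(Au(r))\leq C$. By \eqref{eq:step} with $t=r$, every sum in the definition of $SV_{q,p}$ equals $Au(r)$ for such a $g$, because the points $r-d_{n}<\dots<r-d_{0}$ run through all partitions of $[0,r]$. Thus $SV_{q,p}\leq C$, which proves (d).
\end{proof}

In \cite[Theorem 4.11]{ks} the implication (d)$\Rightarrow$(a) is obtained if $U$ is an invariant subspace of $X$ and $B$ commutes with the semigroup, or if $X$ is a generalised Schwartz space, i.e.~its bounded sets are precompact. Theorem \ref{thm:main} contains all implications of that result without either assumption. It also shows that the $3\Cc_{U,A,r}^{B}$-condition is necessary for (d).

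\begin{rem}
(a) If (c) holds, then $A\Psi_{r}^{B}$ is closed by \eqref{eq:conv} and (G2). So for Fr\'echet spaces $X$ and $U$ the closed graph theorem makes all four assertions equivalent. This covers the Banach space characterizations in \cite{travis,ps}.

(b) Problem 4.5 of \cite{ks} asks whether, under (d), the Riemann--Stieltjes integral $\int_{0}^{t}f(s)\dd T(t-s)B$ depends continuously on $t$ for every $f\in\Cc([0,r];U)$. It does. By \eqref{eq:step}, the vectors $-A(T\ast Bg_{n})(t)$ are Riemann--Stieltjes sums for this integral with mesh at most $r/n$, so the integral equals $-v(t)$.

(c) There is a further reason to avoid shrinking intervals. The proof of \cite[Corollary 2.4]{ks} uses that the semivariation over $[0,h]$ tends to $0$ with $h$, and this can fail. Take $X=U=c_{0}$, $B=\id$ and Travis' example $T(t)x=(\mathrm{e}^{-kt}x_{k})_{k\geq1}$. For every $h>0$ the semivariation over $[0,h]$ is at most $1$, by telescoping in each coordinate, and at least $\|T(h)-\id\|=1$. The proof above needs no such smallness.
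\end{rem}

\section{$\Cc$-admissibility}
\label{sect:adm}

The second main result of \cite{ks} concerns control operators with values in an extrapolation space. Assume in addition that $X$ is complete, that the semigroup is \emph{quasi-equicontinuous}, i.e.~$\{\mathrm{e}^{-\omega t}T(t)\mid t\geq0\}$ is equicontinuous for some real $\omega$, and that $A\colon D(A)\to X$ is bijective with $A^{-1}\in\mathcal{L}(X;X)$. Let $X_{-1}$ be the completion of $X$ for the seminorms $q(A^{-1}\,\cdot\,)$, $q\in\Gamma_{X}$. By \cite[Theorem 1, p.~451, Corollary 1, p.~454]{wegner}, $A$ extends to a topological isomorphism $A_{-1}\colon X\to X_{-1}$, and $T_{-1}(t)=A_{-1}T(t)A_{-1}^{-1}$ is the continuous extension of $T(t)$ to $X_{-1}$.

An operator $B\in\mathcal{L}(U;X_{-1})$ is \emph{$\Cc$-admissible} for $r$ if $(T_{-1}\ast Bf)(r)\in X$ for every $f\in\Cc([0,r];U)$. The reduction used in \cite[Proposition 5.2]{ks} now gives \cite[Corollary 5.4]{ks}, again without the commutation and Schwartz space assumptions.

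\begin{cor}
In the setting of this section, let $B\in\mathcal{L}(U;X_{-1})$ and $B_{0}\coloneqq A_{-1}^{-1}B$. Then Theorem \ref{thm:main} holds for $B_{0}$ with $(c)$ replaced by the assertion that $B$ is $\Cc$-admissible for $r$.
\end{cor}
\begin{proof}
Let $f\in\Cc([0,r];U)$. The continuity of $A_{-1}$ gives $(T_{-1}\ast Bf)(r)=A_{-1}(T\ast B_{0}f)(r)$. Since $A_{-1}$ is injective and maps $D(A)$ onto $X$, this vector lies in $X$ if and only if $(T\ast B_{0}f)(r)\in D(A)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{agps}
S.~Arora, J.~Gl\"uck, L.~Paunonen, and F.L.~Schwenninger.
Limit-case admissibility for positive infinite-dimensional systems, 2024.
arXiv:2404.01275.

\bibitem{as}
S.~Arora and F.L.~Schwenninger.
Admissible operators for sun-dual semigroups, 2024.
arXiv:2408.02150.

\bibitem{en}
K.-J.~Engel and R.~Nagel.
\emph{One-parameter semigroups for linear evolution equations}.
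Grad. Texts in Math. 194. Springer, New York, 2000.

\bibitem{hoenig}
C.S.~H\"onig.
The Green function of a linear differential equation with a lateral condition.
\emph{Bull. Amer. Math. Soc.}, 79(3):587--593, 1973.

\bibitem{jsw}
B.~Jacob, F.L.~Schwenninger, and J.~Wintermayr.
A refinement of Baillon's theorem on maximal regularity.
\emph{Studia Math.}, 263(2):141--158, 2022.

\bibitem{komatsu}
H.~Komatsu.
Semi-groups of operators in locally convex spaces.
\emph{J. Math. Soc. Japan}, 16(3):230--262, 1964.

\bibitem{komura}
T.~K\=omura.
Semigroups of operators in locally convex spaces.
\emph{J. Funct. Anal.}, 2(3):258--296, 1968.

\bibitem{ks}
K.~Kruse and F.L.~Schwenninger.
Continuous maximal regularity in locally convex spaces, 2024.
arXiv:2408.11437. All references are to the arXiv text.

\bibitem{ps}
P.~Preu{\ss}ler and F.L.~Schwenninger.
Implications of structured continuous maximal regularity, 2026.
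arXiv:2605.12121.

\bibitem{staffans}
O.J.~Staffans.
\emph{Well-posed linear systems}.
Encyclopedia Math. Appl. 103. Cambridge University Press, Cambridge, 2005.

\bibitem{travis}
C.C.~Travis.
Differentiability of weak solutions to an abstract inhomogeneous differential equation.
\emph{Proc. Amer. Math. Soc.}, 82(3):425--430, 1981.

\bibitem{wegner}
S.-A.~Wegner.
Universal extrapolation spaces for $\mathrm{C}_{0}$-semigroups.
\emph{Ann. Univ. Ferrara}, 60(2):447--463, 2014.

\end{thebibliography}

\end{document}
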